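\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\At}{At}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
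\newcommand{\fh}{\mathfrak{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathsf{D}}

\title[On a question of Grivaux]{On a question of Grivaux relating quantized cycle classes and Atiyah classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara's Euler class of the structure sheaf of a complex manifold, which is the Todd class, is the value on the diagonal of an invariant of closed embeddings called the quantized cycle class. This invariant has been computed under a tameness assumption. We compute it in general. When the normal sequence splits, it is the inverse of a principal minor of $(1-e^{-a})/a$, where $a$ is the normal component of the Atiyah class of the ambient tangent bundle. For any regular embedding whose normal bundle extends to the first formal neighbourhood, it is obtained from the solution of a Jacobi equation.
\end{abstract}
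\maketitle

\section{Introduction}
Precise definitions and sign conventions are postponed to \S\ref{Notation}.

\medskip
Let $X$ be a complex manifold with diagonal $\Delta\colon X\to X\times X$. Kashiwara's approach to the Riemann--Roch theorem \cite[Ch.~5]{KS} rests on two Hochschild--Kostant--Rosenberg (HKR) isomorphisms, which identify $\Delta^*\Delta_*\oo_X$ and $\Delta^!\Delta_*\omega_X$ with $\bigoplus_k\Omega^k_X[k]$. The second one turns the fundamental class of the diagonal into a Hodge cohomology class $\eu(\oo_X)$. Kashiwara showed that the Grothendieck--Riemann--Roch formula holds with this class in place of the Todd class. He conjectured that the two classes agree, and this was proved by Grivaux:

\begin{theorem}\label{Diagonal}\cite{Gr1}
The equality $\eu(\oo_X)=\td(X)$ holds on every complex manifold $X$.
\end{theorem}

The resulting Riemann--Roch formula has since been refined to Bott--Chern cohomology for compact manifolds \cite{BSW}. Here we are concerned with the Euler class itself.

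\medskip
Kashiwara's construction is not tied to the diagonal. Let $X$ be a closed submanifold of a complex manifold $Y$, with normal bundle $N$ and formal neighbourhoods $X^{(k)}$. A retraction $\sigma\colon X^{(1)}\to X$ is the same thing as a splitting of the normal exact sequence, and the pair $(X,\sigma)$ is called a \emph{quantized cycle}. In \cite{Gr2}, Grivaux attaches to it a \emph{quantized cycle class}
\[
q_\sigma(X)\in\bigoplus_{k\geq0}\HH^k(X,\Lambda^kN^*).
\]
For the diagonal and $\sigma=\pr_1$, this class is $\eu(\oo_X)$. The introduction of \cite{Gr2} raises the following problem.

\medskip\noindent
\textbf{Question.} \emph{Express $q_\sigma(X)$ in geometric terms for an arbitrary quantized cycle.}

\medskip
Besides the diagonal, \cite{Gr2} treats divisors, and zero loci of transverse sections compatible with $\sigma$. The most general answer we know of is due to Yu. We state it in the form given by Calaque and Grivaux, who found a second proof.

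\begin{theorem}\label{Tame}\cite{Yu}, \cite{CG}
Assume that $(X,\sigma)$ is \emph{tame}, which means that $\sigma^*N$ extends to a vector bundle on $X^{(2)}$. Then $N[-1]$ is a Lie algebra in the derived category of $X$, and $q_\sigma(X)$ is its Duflo element.
\end{theorem}

Our first result answers the question without any assumption. The retraction gives a decomposition $TY|_X=TX\oplus N$. Hence the restriction to $X$ of the Atiyah class of $TY$ has a normal component
\[
a\in\HH^1\bigl(X,N^*\otimes\End(TY|_X)\bigr).
\]
A power series in $a$ is an element $F$ of the algebra $\bigoplus_k\HH^k(X,\Lambda^kN^*\otimes\End(TY|_X))$. We write it as a matrix with four blocks $F_{XX}$, $F_{XN}$, $F_{NX}$, $F_{NN}$.

\begin{theorem}\label{Main}
For every quantized cycle $(X,\sigma)$ in a complex manifold $Y$,
\[
q_\sigma(X)=\det\Bigl[\Bigl(\frac{1-e^{-a}}{a}\Bigr)_{NN}\Bigr]^{-1}
=\det\Bigl(\frac{a}{1-e^{-a}}\Bigr)\,\det\Bigl[\Bigl(\frac{a}{1-e^{-a}}\Bigr)_{XX}\Bigr]^{-1}.
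\]
\end{theorem}

In the last expression, the first factor is the normal component of $\td(Y)$. For the diagonal and $\sigma=\pr_1$, this factor is $\td(X)$ and the other one is $1$, so we get Theorem \ref{Diagonal} back. The Duflo element of Theorem \ref{Tame} involves only the block $a_{NN}$. It does not give the right answer in general (Example \ref{ExDiag}).

\medskip
The splitting $\sigma$ is itself more than one needs. Arinkin and C\u{a}ld\u{a}raru \cite{AC} proved that a smooth subvariety admits an HKR isomorphism if and only if $N$ extends to a vector bundle $\nn$ on $X^{(1)}$. Any such extension defines a class $q(X,\nn)$, and $q(X,\sigma^*N)=q_\sigma(X)$. Our second result covers this whole range, and it allows $X$ and $Y$ to be singular. Let $\ii$ be the ideal of $X$, and put
\[
\rr=\bigoplus_{k\geq0}\HH^k(X,\Lambda^kN^*\otimes\End N).
\]
The extension $\nn$ provides three pieces of data:

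\smallskip
-- the \emph{torsion} $T\in\HH^1(X,\Sym^2N^*\otimes N)$, which is the obstruction to lifting the identity of $N^*$ to a morphism $\nn^*\to\ii/\ii^3$;

\smallskip
-- the \emph{curvature} $R\in\HH^2(X,\Sym^2N^*\otimes\End N)$, which is the obstruction to extending $\nn$ to $X^{(2)}$;

\smallskip
-- a derivation $\delta$ of $\rr$ of degree one, made of the connecting homomorphisms of the extensions induced by $\nn$.

\smallskip\noindent
The classes $T$ and $R$ give elements $t$ and $\rho$ of $\rr$, of degrees one and two. In the notation of \S\ref{Notation} they are $t(x)z=T(x,z)$ and $\rho(x)z=R(x,z)x$.

\begin{theorem}\label{General}
Let $X\hookrightarrow Y$ be a regular closed embedding of complex spaces, and let $\nn$ be a vector bundle on $X^{(1)}$ extending the normal bundle. Let $J\in\rr[u]$ be the unique solution of
\begin{equation}\label{Jacobi}
\Bigl(\frac{d}{du}+\delta\Bigr)\Bigl(\frac{d}{du}+\delta-t\Bigr)J=\rho J,\qquad J(0)=0,\quad J'(0)=1.
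\end{equation}
Then $q(X,\nn)=\det J(1)^{-1}$.
\end{theorem}

Explicitly, $J=\sum_kJ_k\,u^{k+1}$, where $J_k$ has degree $k$ and is given by $J_{-1}=0$, $J_0=1$ and
\[
k(k+1)J_k=k\,(t-2\delta)J_{k-1}+\rho J_{k-2}+\delta\bigl((t-\delta)J_{k-2}\bigr).
\]
Thus, up to terms of degree at least three,
\[
\log q(X,\nn)=-\tfrac12\tr t-\tfrac1{24}\tr(t^2)-\tfrac16\tr(\rho-\delta t)+\cdots.
\]
The following consequence is immediate.

\begin{corollary}
The class $q(X,\nn)$ depends only on $\nn$ and on the second formal neighbourhood of $X$ in $Y$. It equals $1$ as soon as $t=\rho=0$.
\end{corollary}

The last condition holds if $X$ is the zero locus of a regular section of a vector bundle on $Y$ and $\nn$ is the restriction of this bundle. This extends \cite[Theorem 5.2]{Gr2}.

\medskip
The idea of the proof is to regard the derived self-intersection of $X$ as a formal manifold with tangent space $N[-1]$, and $\nn$ as an affine connection on it. The HKR isomorphism is then the Taylor expansion in normal coordinates, and the cycle class is essentially the Jacobian of the exponential map. This point of view has several sources.

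\smallskip
-- Kapranov \cite{Kap} interpreted the Atiyah class as a Lie bracket. The Todd class appears as the Jacobian of the exponential map of this Lie algebra in \cite{Ma}, \cite{Ra} and \cite{KP}.

\smallskip
-- The analogy between closed embeddings and inclusions of Lie algebras is developed in \cite{CCT} and \cite{CG}. The characterization of the Todd class and of the Duflo element by a first order differential equation comes from \cite{Ma} and \cite[\S3.2]{CG}.

\smallskip
-- The computations of \S\ref{ProofGeneral} and \S\ref{ProofMain} are modelled on Cartan's structure equations in normal coordinates \cite[Ch.~I, \S8]{He} and on Nomizu's canonical connection on a reductive homogeneous space \cite{No}.

\smallskip\noindent
What we add is that a connection is enough: no Lie structure on $N[-1]$ is needed, and this is what removes the tameness assumption. Theorems \ref{Diagonal} and \ref{Tame} are not used in the proofs.

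\section{Notations and basic results}\label{Notation}
In this section and the next one, $i\colon X\to Y$ is a closed embedding of complex spaces whose ideal $\ii$ is locally generated by a regular sequence of length $r\geq1$. We put $N^*=\ii/\ii^2$, and $X^{(k)}$ is the subspace defined by $\ii^{k+1}$. Functors between derived categories are derived, and $\Hom_X$, $\Hom_Y$ denote morphisms in the derived categories. We write $\cc$ for the symmetric monoidal category of perfect complexes on $X$, and $\oo$ for its unit $\oo_X$.

\medskip
We put
\[
\fn=N[-1],\qquad S=\Sym\fn^*=\bigoplus_{k=0}^rS_k,\qquad S_k=\Lambda^kN^*[k],\qquad\omega=S_r^*.
\]
Let $\int\colon S\otimes\omega\to\oo$ be the projection onto $S_r\otimes\omega\simeq\oo$. The pairing $\int\varphi\psi$ between $S$ and $S\otimes\omega$ is perfect. For a vector bundle $V$, we identify $\bigoplus_k\HH^k(X,\Lambda^kN^*\otimes V)$ with $\Hom_X(\oo,S\otimes V)$, and all products are induced by the product of $S$. Since $\End\fn=\End N$, we have $\rr=\Hom_X(\oo,S\otimes\End\fn)$. For a matrix $M$ with constant term $1$, we put $\det M=\exp\tr\log M$. This is a multiplicative function of $M$.

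\subsection*{Elements}
We compute in $\cc$ with elements, following the ``even rules'' of \cite[\S1.7]{DM}. If $\mathcal B$ is a commutative algebra in $\cc$, a \emph{point} of $V$ over $\mathcal B$ is a morphism $\oo\to\mathcal B\otimes V$. The points of $\oo$ form a commutative ring, and the points of $V$ form a module over it. A morphism $V_1\otimes\dots\otimes V_n\to W$ acts multilinearly on points. It is determined by this action, as one sees by taking for $\mathcal B$ the tensor product of the square-zero algebras $\oo\oplus V_j^*$.

Likewise, a point $\varphi$ of $S\otimes V$ has a value $\varphi(x)$ at every point $x$ of $\fn$. It is determined by its value at the tautological point, which is defined over $\mathcal B\otimes S$. We therefore regard $\varphi$ as a polynomial function of a variable $x\in\fn$, with homogeneous parts $\varphi_k\in S_k\otimes V$. All signs are contained in the symmetry constraint of $\cc$, so formulas are written as for vector spaces.

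\medskip
We denote by $\partial_y\varphi$ the derivative of $\varphi$ in the direction $y\in\fn$. If $w$ is a polynomial vector field, $\partial_w\varphi$ is obtained by substituting $w(x)$ for $y$. In particular $\ee=\partial_x$ is the Euler operator, which multiplies $\varphi_k$ by $k$. We denote by $\str$ the categorical trace on $\End\fn$. It is cyclic, it satisfies $\str(y\mapsto\lambda(y)w)=\lambda(w)$, and
\[
\str=-\tr
\]
because $\fn$ sits in odd degree. Put $\dv w=\str(y\mapsto\partial_yw)$, so that $\dv(\varphi w)=\varphi\dv w+\partial_w\varphi$. Since $S_{r+1}=0$,
\begin{equation}\label{Stokes}
\int\partial_y\varphi=0\quad\text{and}\quad\int\dv w=0\qquad(\varphi\in S\otimes\omega,\ w\in S\otimes\fn\otimes\omega).
\end{equation}
For the same reason, the vector field $\varphi\cdot Bx$ vanishes if $\varphi\in S_r$ and $B\in\End\fn$. Taking its divergence, we get
\begin{equation}\label{Top}
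\partial_{Bx}\varphi=-\str(B)\,\varphi\qquad(\varphi\in S_r).
\end{equation}

\subsection*{Extended bundles}
An \emph{extended bundle} is a bounded graded vector bundle $V$ on $X$, seen as a complex with zero differential, together with a graded vector bundle $\overline V$ on $X^{(1)}$ that restricts to it. A morphism is \emph{parallel} if it is the restriction of a morphism of graded bundles on $X^{(1)}$. We fix an extension $\nn$ of $N$. Then $\fn$, $S$, $\omega$ and their tensor products and duals are extended bundles. Contractions, symmetries, the product of $S$ and the morphism $\int$ are parallel.

\medskip
Let $K$ be the complex $N^*\to\oo_{X^{(1)}}$, placed in degrees $-1$ and $0$. It is a commutative dg algebra quasi-isomorphic to $\oo_X$, and the projection $K\to N^*[1]=\fn^*$ is a derivation. Tensoring with $\overline V$ over $\oo_{X^{(1)}}$, we get a morphism in the derived category of $Y$:
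\[
\nabla\colon\ i_*V\xleftarrow{\ \sim\ }K\otimes\overline V\longrightarrow i_*(\fn^*\otimes V).
\]
If $V$ lies in degree zero, $\nabla$ is the class of the sequence $0\to N^*\otimes V\to\overline V\to V\to0$. We use the same recipe to define the class $[F]$ of any extension $F$. By construction, $\nabla$ commutes with parallel morphisms, and it satisfies the Leibniz rule for the products $i_*V\otimes i_*W\to i_*(V\otimes W)$. In an expression $\nabla^ks(y_1,\dots,y_k)$, the first argument corresponds to the last derivative performed.

\medskip
If $f$ belongs to $\Hom_X(\oo,V)=\Hom_Y(\oo_Y,i_*V)$, we put
\[
\DD f=\nabla\circ f\in\Hom_X(\oo,\fn^*\otimes V).
\]
Up to sign, $\DD$ is the connecting homomorphism of $\overline V$, and $\DD1=0$. An arbitrary morphism $f\colon V\to W$ in $\cc$ between extended bundles is a section of $V^*\otimes W$, and $i_*f$ is the product with this section followed by a contraction. The Leibniz rule therefore gives
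\begin{equation}\label{Commute}
\nabla\circ i_*f=i_*(1\otimes f)\circ\nabla+i_*(\DD f).
\end{equation}
We define the \emph{Taylor series} of $f\in\Hom_X(\oo,V)$ by
\[
\widehat f(x)=\sum_{k\geq0}\frac1{k!}\,\DD^kf(x,\dots,x),\qquad\widehat f\in\Hom_X(\oo,S\otimes V).
\]
On $\Hom_X(\oo,S\otimes V)$, let $\delta$ be $\DD$ followed by the product $\fn^*\otimes S\to S$. For $f$ in this group, $e^\delta f$ is the image of $\widehat f$ under the product $S\otimes S\to S$. The operator $\delta$ is a derivation of $\rr$ that commutes with the trace, so $e^\delta$ is an automorphism that commutes with $\det$.

\subsection*{The HKR isomorphisms}
For an extended bundle $V$, put $A_V=i^*i_*V$, and let $\varepsilon\colon A_V\to V$ be the counit. The products and the morphisms $\nabla$ induce products $A_V\otimes A_W\to A_{V\otimes W}$ and morphisms $\nabla\colon A_V\to A_{\fn^*\otimes V}$ in $\cc$. Let $\widetilde\tau\colon i_*V\to i_*(S\otimes V)$ be the sum of the morphisms $\nabla^k/k!$, each followed by the product $(\fn^*)^{\otimes k}\to S_k$. Its adjoint $\tau\colon A_V\to S\otimes V$ is given by
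\begin{equation}\label{Taylor}
\tau(s)(x)=\sum_{k\geq0}\frac1{k!}\,\varepsilon\nabla^ks(x,\dots,x).
\end{equation}
The next statement is the HKR theorem of \cite{AC} and \cite{Gr2}, in the form we need.

\begin{proposition}\label{HKR}
The morphisms $\tau$ are isomorphisms, and they are compatible with products. For $f\colon V\to W$ in $\cc$, they transform $i^*i_*f$ into multiplication by $\widehat f$.
\end{proposition}

\begin{proof}
Compatibility with products follows from the Leibniz rule, and it implies the assertion on $f$. The first assertion is local, so we may assume $V=\oo$. Then $\tau$ induces a morphism of algebras $\mathcal{T}or_\bullet^{\oo_Y}(\oo_X,\oo_X)\to\Lambda^\bullet N^*$. In degree one, it is up to sign the usual isomorphism $\mathcal{T}or_1\simeq\ii/\ii^2$. Since $\ii$ is regular, the source is the exterior algebra on $\mathcal{T}or_1$.
\end{proof}

By adjunction, every morphism $v\colon i_*V\to i_*W$ can thus be written as $i_*G\circ\widetilde\tau$ for a unique $G\colon S\otimes V\to W$, namely $G=\varepsilon\circ i^*v\circ\tau^{-1}$. We call $G$ the \emph{symbol} of $v$.

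\medskip
Let $\Phi\colon i_*S^*\to i_*\oo$ be $\widetilde\tau$ followed by the contraction $\mathrm{ev}\colon S\otimes S^*\to\oo$. By Proposition \ref{HKR}, for $f\colon V\to S^*$,
\begin{equation}\label{SymbolPhi}
\text{the symbol of }\Phi\circ i_*f\text{ is }\ \varphi\longmapsto\mathrm{ev}(\widehat f\varphi).
\end{equation}
Over a Stein open set and for $V=\oo[-k]$, we have $\DD f=0$, so this symbol is $f$ itself. Hence the adjoint $S^*\to i^!i_*\oo$ of $\Phi$ induces bijections on the hypercohomology of Stein open sets. It is therefore an isomorphism, called the \emph{dual HKR isomorphism}.

\medskip
The fundamental local isomorphism $\omega\simeq i^!\oo_Y$ \cite[Ch.~III, \S7]{Ha} gives a morphism $g\colon i_*\omega\to\oo_Y$ such that, for all $W$ in $\cc$,
\begin{equation}\label{Duality}
\Hom_X(W,\omega)\xrightarrow{\ \sim\ }\Hom_Y(i_*W,\oo_Y),\qquad f\longmapsto g\circ i_*f.
\end{equation}
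Let $\gamma\colon i_*\omega\to i_*\oo$ be the composition of $g$ with $\oo_Y\to i_*\oo$.

\begin{definition}\label{DefClass}
Write $\gamma=\Phi\circ i_*f$, with $f\colon\omega\to S^*$. The \emph{cycle class} $q=q(X,\nn)$ is the element of $\Hom_X(\oo,S)$ such that $f(s)$ is the linear form $\varphi\mapsto\int q\varphi s$.
\end{definition}

We put $Q=e^\delta q$. By \eqref{SymbolPhi}, the symbol of $\gamma$ is $\varphi\mapsto\int Q\varphi$. In other words,
\begin{equation}\label{Density}
i^*g(s)=\int Q\,\tau(s)\qquad(s\in A_\omega).
\end{equation}
Locally, $i_*\omega$ is represented by a Koszul complex placed in degrees $0,\dots,r$, and $g$ is the projection onto its term of degree zero. Hence $Q_0=q_0=\pm1$. We fix the sign of $g$ so that $Q_0=1$.

\medskip
Let us compare this with \cite{Gr2}, where $X$ and $Y$ are smooth and $\nn=\sigma^*N$. There, the dual HKR isomorphism comes from a right resolution of $\oo_X$. Its $k$-th term is the extension of $\Lambda^{k+1}N$ by $\Lambda^kN$ obtained by pushing out $\sigma^*\Lambda^{k+1}N$ along the contraction. Its $k$-th differential is $\pm(k+1)$ times the obvious map through $\Lambda^{k+1}N$. The resulting morphism $\Lambda^kN[-k]\to\oo_X$ is thus $\pm1/k!$ times a Yoneda product of $k$ such extensions. Up to sign, this is the $k$-th component of $\Phi$. So $q(X,\sigma^*N)$ is the class $q_\sigma(X)$ of \cite[Definition 5.1]{Gr2}, except possibly for a sign in each degree which reflects only the conventions on shifts and contractions (see \cite[\S2.1]{Gr2}). We normalize $q_\sigma(X)$ by Definition \ref{DefClass}.

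\subsection*{Torsion and curvature}
Let $P$ be the pushout of $\nn^*$ along the product $N^*\otimes N^*\to\Sym^2N^*$. Both $P$ and $\ii/\ii^3$ are extensions of $N^*$ by $\Sym^2N^*$, and $\ii$ acts on both through this product. Their Baer difference is therefore annihilated by $\ii$, and it defines a class $\theta\in\HH^1(X,\Sym^2N^*\otimes N)$. This class vanishes exactly when the identity of $N^*$ lifts to a morphism $\nn^*\to\ii/\ii^3$.

Let $V$ be an extended bundle. On a fine enough Stein cover $(U_\alpha)$, choose extensions $V_\alpha$ of $\overline V$ to $X^{(2)}$, and isomorphisms $g_{\alpha\beta}\colon V_\beta\to V_\alpha$ lifting the identity of $\overline V$. The cocycle $g_{\alpha\beta}g_{\beta\gamma}-g_{\alpha\gamma}$ defines the obstruction $o(V)\in\HH^2(X,\Sym^2N^*\otimes\End V)$ to extending $\overline V$ to $X^{(2)}$.

We embed $\Sym^2N^*$ in $N^*\otimes N^*$ by $ee'\mapsto e\otimes e'+e'\otimes e$. Then $\theta$ and $o(V)$ become antisymmetric morphisms $\fn\otimes\fn\to\fn$ and $\fn\otimes\fn\to\End V$.

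\begin{proposition}\label{Ricci}
Put $T=\pm\theta$ and $R^V=\pm o(V)$, with suitable universal signs. For every extended bundle $V$, the identity
\begin{equation}\label{RicciEq}
\nabla^2s(y,z)-\nabla^2s(z,y)=R^V(y,z)\,s-\nabla s\bigl(T(y,z)\bigr)
\end{equation}
holds between morphisms from $i_*V$ to $i_*(\fn^*\otimes\fn^*\otimes V)$. These identities determine $T$ and the $R^V$.
\end{proposition}

\begin{proof}
Uniqueness follows from the uniqueness of symbols. All constructions commute with shifts and direct sums, so we may assume that $V$ lies in degree zero. Put $F=\Sym^2N^*\otimes V$ and $W=(\ii/\ii^3)\otimes\overline V$.

Antisymmetrization on $\fn^*\otimes\fn^*$ is symmetrization on $N^*\otimes N^*$. Up to a universal sign, the left-hand side of \eqref{RicciEq} is thus the Yoneda product $[P\otimes\overline V]\circ[\overline V]$. By the definition of $\theta$, we have $[P\otimes\overline V]=[W]+i_*(\theta\otimes1)$. It remains to see that $[W]\circ[\overline V]$, which is up to sign the class of
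\begin{equation}\label{FourTerm}
0\to F\to W\to\overline V\to V\to0,
\end{equation}
equals $\pm i_*o(V)$.

Let $\check C^\bullet$ be the sheaf \v Cech resolution of $F$ for the cover $(U_\alpha)$. Let $Z$ be the sheaf of families $(v_\alpha)$ of sections of the $V_\alpha$ whose images in $\overline V$ agree on overlaps. It contains $\check C^0$. It also contains $W$, because $W=\ii V_\alpha$ on $U_\alpha$, compatibly with the $g_{\alpha\beta}$. We get an exact sequence
\[
0\to F\xrightarrow{(1,-1)}W\oplus\check C^0\to Z\to V\to0.
\]
It maps to \eqref{FourTerm}, by the identity at both ends. It also maps to
\[
0\to F\to\check C^0\to\check C^1\to\ker(\check C^2\to\check C^3)\to0,
\]
by the projection onto $\check C^0$ and by $(v_\alpha)\mapsto(g_{\alpha\beta}v_\beta-v_\alpha)$. This second map induces $-1$ on $F$, and the cocycle $g_{\alpha\beta}g_{\beta\gamma}-g_{\alpha\gamma}$ on $V$. As the last sequence consists of $\oo_X$-modules, the claim follows.
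\end{proof}

We have $R^{\oo}=0$. We put $R=R^{\fn}$, and we define $t$ and $\rho$ in $\rr$ by
\[
t(x)z=T(x,z),\qquad\rho(x)z=R(x,z)x.
\]

\section{Proof of Theorem \ref{General}}\label{ProofGeneral}
We first compute $\nabla$ in terms of Taylor series. We then show that $Q$ satisfies a differential equation involving one unknown class, and finally that this class vanishes.

\medskip
From now on we identify $A_V$ with $S\otimes V$ by $\tau$, so that $\varepsilon$ is evaluation at $x=0$. We get operators $\nabla\colon S\otimes V\to S\otimes\fn^*\otimes V$, and we write $\nabla_z\varphi=\nabla\varphi(z)$. They satisfy the Leibniz rule and commute with parallel morphisms. By Proposition \ref{HKR}, they satisfy \eqref{RicciEq} with $\widehat T$ and $\widehat R^V$ in place of $T$ and $R^V$. Applying \eqref{Taylor} to $\nabla s$, we find
\begin{equation}\label{Radial}
(\nabla_z\varphi)(0)=(\partial_z\varphi)(0),\qquad\nabla_x\varphi=\ee\varphi.
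\end{equation}

\begin{proposition}\label{Cartan}
There are an element $M$ of $\rr$ with $M_0=1$, and elements $\Omega^V$ of $\Hom_X(\oo,S\otimes\fn^*\otimes\End V)$, such that
\begin{equation}\label{Normal}
\nabla_{My}\varphi=\partial_y\varphi+\Omega^V_y\varphi\qquad(\varphi\in S\otimes V).
\end{equation}
With $\Omega=\Omega^{\fn}$, the following properties hold.
\begin{enumerate}
\item[(i)] $\Omega^\omega_y=-\str\Omega_y$.
\item[(ii)] $(\partial_yM)z+\Omega_yMz-(\partial_zM)y-\Omega_zMy=\widehat T(My,Mz)$.
\item[(iii)] $M=e^\delta J(1)$, where $J$ is the solution of \eqref{Jacobi}. In particular $M_1=t/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $V=\oo$, the operator $\nabla$ is a derivation of $S$, so it is determined by its restriction to $\fn^*$. Thus $\nabla_z=\partial_{Lz}$ for a unique $L\in\rr$, and $L_0=1$ by \eqref{Radial}. Put $M=L^{-1}$. For general $V$, the Leibniz rule shows that $\nabla_{My}-\partial_y$ is $S$-linear, which gives \eqref{Normal}.

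\medskip
The $\Omega^V$ are additive under tensor products and commute with parallel morphisms. So $\Omega^{\fn^*}$, $\Omega^{S_r}$ and $\Omega^\omega$ are induced by $\Omega$. An endomorphism $B$ of $\fn$ acts on $S_r$ by $-\partial_{Bx}$, which is $\str B$ by \eqref{Top}. It therefore acts on $\omega$ by $-\str B$, and this proves (i).

\medskip
Write $\partial^\Omega_y=\partial_y+\Omega^V_y$. By the Leibniz rule,
\[
\partial^\Omega_y\partial^\Omega_z\varphi=\nabla^2\varphi(My,Mz)+\nabla\varphi\bigl(\partial^\Omega_y(Mz)\bigr).
\]
Antisymmetrizing and using \eqref{RicciEq}, we get
\[
[\partial^\Omega_y,\partial^\Omega_z]\varphi=\widehat R^V(My,Mz)\varphi+\nabla\varphi\bigl(\partial^\Omega_y(Mz)-\partial^\Omega_z(My)-\widehat T(My,Mz)\bigr).
\]
For $V=\oo$, the left-hand side and the curvature term vanish. Since $\varphi$ is arbitrary, this gives (ii). For $V=\fn$, we then obtain
\begin{equation}\label{Second}
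\partial_y\Omega_z-\partial_z\Omega_y+[\Omega_y,\Omega_z]=\widehat R(My,Mz).
\end{equation}

\medskip
The second identity in \eqref{Radial} says that $Mx=x$ and $\Omega_x=0$. Differentiating, we get $(\partial_zM)x=z-Mz$ and $(\partial_z\Omega)_x=-\Omega_z$. We now substitute $x$ for $y$ in (ii) and in \eqref{Second}. This gives
\[
(\ee+1)Mz=z+\Omega_zx+\widehat T(x,Mz),\qquad(\ee+1)\Omega_z=\widehat R(x,Mz).
\]
Define $\Pi\in\rr$ by $\Pi z=z+\Omega_zx$. We have $\widehat T(x,z)=(e^\delta t)z$ and $\widehat R(x,z)x=(e^\delta\rho)z$, so
\[
(\ee+1)M=\Pi+(e^\delta t)M,\qquad\ee\Pi=(e^\delta\rho)M.
\]
Put $M(u)=\sum_ku^{k+1}M_k$ and $\Pi(u)=\sum_ku^k\Pi_k$. As $t$ and $\rho$ have degrees one and two, these equations become
\[
M'(u)=\Pi(u)+(e^{u\delta}t)M(u),\qquad\Pi'(u)=(e^{u\delta}\rho)M(u).
\]
Apply the automorphism $e^{-u\delta}$, and put $J=e^{-u\delta}M(u)$. We get
\[
\Bigl(\frac d{du}+\delta-t\Bigr)J=e^{-u\delta}\Pi(u),\qquad\Bigl(\frac d{du}+\delta\Bigr)e^{-u\delta}\Pi(u)=\rho J.
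\]
Moreover $J(0)=0$ and $J'(0)=1$. Thus $J$ solves \eqref{Jacobi}, and (iii) follows.
\end{proof}

\begin{definition}
Let $\beta$ be the element of $\Hom_X(\oo,S)$ given by
\[
\beta=\exp\str\log M=(\det M)^{-1}.
\]
\end{definition}

\begin{lemma}\label{Equation}
There is a morphism $c\colon\fn\to\oo$ in $\cc$ such that
\[
\partial_yQ=Q\,\bigl(\partial_y\log\beta+\widehat c\,(My)\bigr).
\]
\end{lemma}

\begin{proof}
Let $d\colon i_*(\fn\otimes\omega)\to i_*\omega$ be $\nabla$ followed by the contraction of $\fn^*$ with $\fn$. By \eqref{Duality}, there is a morphism $b\colon\fn\to\oo$ such that $g\circ d=g\circ i_*(b\otimes1)$. Applying $i^*$ and using \eqref{Density}, we get
\begin{equation}\label{Exact}
\int Q\,\bigl(\str(z\mapsto\nabla_zv)-\widehat b\,(v)\bigr)=0\qquad(v\in S\otimes\fn\otimes\omega).
\end{equation}
Write $v=Mw$. By \eqref{Normal} and Proposition \ref{Cartan}\,(i),
\begin{align*}
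\str(z\mapsto\nabla_zv)&=\str\bigl(y\mapsto M^{-1}\nabla_{My}v\bigr)\\
&=\dv w+\str\bigl(y\mapsto M^{-1}[(\partial_yM)w+\Omega_yMw]\bigr)-\str\Omega_w.
\end{align*}
By Proposition \ref{Cartan}\,(ii), the expression in square brackets equals
\[
(\partial_wM)y+\Omega_wMy+\widehat T(My,v).
\]
The two terms $\str\Omega_w$ cancel, and $\str(M^{-1}\partial_wM)=\partial_w\log\beta$. Hence
\[
\str(z\mapsto\nabla_zv)=\dv w+\partial_w\log\beta+\str\bigl(z\mapsto\widehat T(z,v)\bigr).
\]
Define $c$ by $c(y)=\str(z\mapsto T(z,y))-b(y)$. By \eqref{Stokes} we have $\int Q\dv w=-\int\partial_wQ$. So \eqref{Exact} becomes
\[
\int\Bigl(-\partial_wQ+Q\,\partial_w\log\beta+Q\,\widehat c\,(Mw)\Bigr)=0.
\]
Take $w=\varphi y$, with $\varphi\in S\otimes\omega$ and $y\in\fn$. Since the pairing between $S$ and $S\otimes\omega$ is perfect, the lemma follows.
\end{proof}

\begin{lemma}\label{DegreeOne}
We have $Q_1=\frac12\str t$.
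\end{lemma}

\begin{proof}
The morphism $\gamma$ factors through $\oo_Y$, and $\DD1=0$. Hence $\nabla\circ\gamma=0$. On the other hand $\gamma=i_*G\circ\widetilde\tau$, where $G(\varphi)=\int Q\varphi$. We compute the symbol of $\nabla\circ\gamma$ by means of \eqref{Commute}. For $\varphi\in S\otimes\omega$ and $y\in\fn$, this gives
\begin{equation}\label{Invariance}
0=\int\DD Q(y)\,\varphi+\int Q\sum_{k\geq0}\frac1{k!}\,\varepsilon\nabla^{k+1}\varphi(y,x,\dots,x).
\end{equation}

We take $\varphi$ in $S_r\otimes\omega$. The first integral then involves only $\DD Q_0=\DD1$, so it vanishes. By \eqref{Normal}, $\nabla$ lowers the order of vanishing at the origin by at most one, and it acts as $\partial$ on terms of lowest order. Therefore $\varepsilon\nabla^k\varphi=0$ for $k<r$, and
\[
\varepsilon\nabla^r\varphi(y_1,\dots,y_r)=\partial_{y_1}\cdots\partial_{y_r}\varphi.
\]
In the sum in \eqref{Invariance}, the terms with $k<r-1$ thus vanish, and the term $k=r-1$ is $\partial_y\varphi$. The terms with $k>r$ vanish because $S_k=0$.

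It remains to compute the term $k=r$. For $0\leq j\leq r$, put
\[
B_j=\varepsilon\nabla^{r+1}\varphi(\underbrace{x,\dots,x}_{j},y,\underbrace{x,\dots,x}_{r-j}).
\]
For $j<r$, write \eqref{RicciEq} for $\nabla^{r-j-1}\varphi$ and apply $\varepsilon\nabla^j$ to it. Every term in which $\varphi$ is differentiated fewer than $r$ times vanishes. Using \eqref{Top} with $B=T(y,\cdot)=t(y)$, we are left with
\begin{align*}
B_j-B_{j+1}&=-\varepsilon\nabla^r\varphi\bigl(x,\dots,x,T(y,x),x,\dots,x\bigr)\\
&=-(r-1)!\;\partial_{T(y,x)}\varphi=(r-1)!\,\str t(y)\,\varphi.
\end{align*}
Besides, $\sum_jB_j$ is the derivative in the direction $y$ of the polynomial $\varepsilon\nabla^{r+1}\varphi(x,\dots,x)$. This polynomial is zero because $S_{r+1}=0$. Hence
\[
(r+1)B_0=\sum_{j=0}^r(B_0-B_j)=\frac{r(r+1)}2\,(r-1)!\,\str t(y)\,\varphi,
\]
that is, $B_0/r!=\frac12\str t(y)\,\varphi$.

By \eqref{Stokes}, $\int Q_1\partial_y\varphi=-Q_1(y)\int\varphi$. So \eqref{Invariance} reads
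\[
\Bigl(-Q_1(y)+\tfrac12\str t(y)\Bigr)\int\varphi=0.
\]
As $\int$ is an isomorphism on $S_r\otimes\omega$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
Evaluating the identity of Lemma \ref{Equation} at $x=0$, we get $Q_1=\str M_1+c$. Now $\str M_1=\frac12\str t$ by Proposition \ref{Cartan}\,(iii), so Lemma \ref{DegreeOne} forces $c=0$. Then $\widehat c=0$, and Lemma \ref{Equation} gives $\ee(Q\beta^{-1})=0$. Since $Q_0=\beta_0=1$, it follows that $Q=\beta$. Finally,
\[
q=e^{-\delta}Q=\det(e^{-\delta}M)^{-1}=\det J(1)^{-1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofMain}
We now assume that $X$ and $Y$ are smooth, and we fix a retraction $\sigma$. We extend every bundle $V$ on $X$ by $\sigma^*V$. The sequence $0\to N^*\otimes V\to\sigma^*V\to V\to0$ splits as a sequence of sheaves of vector spaces. Hence $\DD=0$ and $\delta=0$.

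Let $\nu\colon\Omega^1_Y|_X\to N^*$ be the projection given by $\nu(df)=f-\sigma^*(f|_X)$ modulo $\ii^2$. It defines a decomposition
\[
\fg=\fh\oplus\fn,\qquad\text{where}\quad\fg=TY|_X[-1]\quad\text{and}\quad\fh=TX[-1].
\]

\medskip
For an $\oo_Y$-module $F$, let $\mathcal P^1F$ be the sheaf of principal parts of order one. It is an extension of $F$ by $\Omega^1_Y\otimes F$, generated by symbols $j(s)$ with $j(fs)=fj(s)+df\otimes s$. Its class is the Atiyah class $\At_F\colon F\to\Omega^1_Y[1]\otimes F$, and the definition extends to complexes. We view $\At_F$ as an action $(y,s)\mapsto y\cdot s$ of $TY[-1]$ on $F$. For $F=TY[-1]$, we write $[y,z]=y\cdot z$. We use the following standard facts (see \cite{Kap}, \cite{Ma}):

\smallskip
-- $\At_F$ is natural for morphisms in the derived category, satisfies the Leibniz rule, and is compatible with pullbacks;

\smallskip
-- the bracket $[y,z]$ is antisymmetric.

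\smallskip\noindent
The class $a$ of the introduction is the linear function $x\mapsto[x,\cdot\,]$ from $\fn$ to $\End\fg$. By compatibility with pullbacks, the action of $\fh$ on $\fg$ is the Atiyah class of $\fg$ on $X$. So it preserves $\fh$ and $\fn$, and it acts on $\fn$ by $\At_\fn$. By antisymmetry, $a$ maps $\fh$ to $\fn$, which means that $a_{XX}=0$.

\begin{proposition}\label{Nomizu}
For $y$, $z$, $w$ in $\fn$, we have
\[
T(y,z)=-[y,z]_\fn,\qquad R(y,z)w=-\bigl[[y,z]_\fh,w\bigr].
\]
Consequently $t=-a_{NN}$ and $\rho=a_{NX}\,a_{XN}$.
\end{proposition}

\begin{proof}
Let $F$ be a perfect complex on $Y$, and put $\At^2=\At_{\Omega^1_Y[1]\otimes F}\circ\At_F$. Naturality with respect to the morphism $\At_F$ gives $\At^2s(y,z)=z\cdot(y\cdot s)$. The Leibniz rule gives $\At^2s(y,z)=y\cdot(z\cdot s)-[y,z]\cdot s$. Comparing the two, we get
\begin{equation}\label{Lie}
\At^2s(y,z)-\At^2s(z,y)=-[y,z]\cdot s.
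\end{equation}

Take $F=i_*V$, for a bundle $V$ on $X$. Then $\At_F$ maps $i_*V$ to $i_*(\fh^*\otimes V)\oplus i_*(\fn^*\otimes V)$. We claim that its two components are $i_*\At_V$ and $-\nabla$. For the first one, use the restriction map $\mathcal P^1(i_*V)\to i_*\mathcal P^1V$. For the second one, use the map
\[
\mathcal P^1(i_*V)\longrightarrow\sigma^*V,\qquad j(v)\longmapsto1\otimes v,\qquad\alpha\otimes v\longmapsto-\nu(\alpha)\otimes v.
\]
It is well defined because $\sigma^*(f|_X)=f-\nu(df)$. The claim extends to graded bundles by shifting.

By the claim and the naturality of $\At$ with respect to $i_*(\nu\otimes1)$, the component of $\At^2$ in $i_*(\fn^*\otimes\fn^*\otimes V)$ is $\nabla^2$. For $y$ and $z$ in $\fn$, identity \eqref{Lie} therefore becomes
\[
\nabla^2s(y,z)-\nabla^2s(z,y)=\nabla s\bigl([y,z]_\fn\bigr)-[y,z]_\fh\cdot s,
\]
where $\fh$ acts on $V$ by $\At_V$. The formulas for $T$ and $R$ follow from the uniqueness in Proposition \ref{Ricci}. Finally, $t(x)z=-[x,z]_\fn$ and $\rho(x)z=[x,[x,z]_\fh]$.
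\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Put
\[
J(u)=\Bigl(\frac{1-e^{-ua}}a\Bigr)_{NN},\qquad H(u)=(e^{-ua})_{XN}.
\]
Then $J'=(e^{-ua})_{NN}$, $J(0)=0$ and $J'(0)=1$. Since $a_{XX}=0$, we have $H'=-a_{XN}J'$. As $H(0)=0$, this gives $H=-a_{XN}J$. Hence, by Proposition \ref{Nomizu},
\[
J''=-a_{NN}J'-a_{NX}H=tJ'+\rho J.
\]
This is equation \eqref{Jacobi} with $\delta=0$, and Theorem \ref{General} gives the first formula.

For the second one, put $F=(1-e^{-a})/a$ and $C=F_{XX}-F_{XN}F_{NN}^{-1}F_{NX}$. Block Gaussian elimination gives $\det F=\det F_{NN}\det C$ and $C^{-1}=(F^{-1})_{XX}$. Thus $(\det F_{NN})^{-1}=\det(F^{-1})\,\det[(F^{-1})_{XX}]^{-1}$.
\end{proof}

We end with three examples.

\begin{example}
If $(X,\sigma)$ is tame, then $R=0$, so $\rho=0$ and $J=(e^{ut}-1)/t$. Therefore
\[
q_\sigma(X)=\det\Bigl(\frac{a_{NN}}{1-e^{-a_{NN}}}\Bigr),
\]
which is the Duflo element of Theorem \ref{Tame}. The same formula holds under the sole assumption that $a_{NX}a_{XN}=0$.
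\end{example}

\begin{example}\label{ExDiag}
Let $X$ be the diagonal of $X\times X$, and identify $N$ with $TX$ by $(v_1,v_2)\mapsto v_2-v_1$. For $\lambda\in\mathbb C$, let $\sigma_\lambda$ be given by the splitting $v\mapsto(-\lambda v,(1-\lambda)v)$, so that $\sigma_0=\pr_1$. Let $\alpha$ be the Atiyah class of $TX$. On the tangent bundles of the two factors, $a$ acts by $-\lambda\alpha$ and $(1-\lambda)\alpha$. Hence $a_{NN}=(1-2\lambda)\alpha$ and
\[
\Bigl(\frac{1-e^{-a}}a\Bigr)_{NN}=e^{\lambda\alpha}\,\frac{1-e^{-\alpha}}\alpha,\qquad q_{\sigma_\lambda}(X)=e^{-\lambda c_1(X)}\td(X).
\]
For $\lambda=0$, this is Theorem \ref{Diagonal}. For $\lambda=1/2$, we have $a_{NN}=0$, so the formula of the tame case would give $1$. The actual class is $\widehat A(X)$, whose component of degree two is $-(c_1^2-2c_2)/24$. It is nonzero for $X=\mathbb P^2$.
\end{example}

\begin{example}
Let $X$ be the small diagonal of $X^m$. Let $\lambda_1,\dots,\lambda_m$ be complex numbers with sum $1$, and let $\sigma$ be given by the complement $N=\{\sum_j\lambda_jv_j=0\}$ of $TX$ in $TX^{\oplus m}$. The $j$-th projection $N\to TX$ has a transpose $\Omega^1_X\to N^*$, and we denote by $a_j$ the image of the Atiyah class of $TX$ under this map. Then $a$ acts on the $j$-th factor by $a_j$, and the second formula of Theorem \ref{Main} gives
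\[
q_\sigma(X)=\det\Bigl(\sum_{j=1}^m\lambda_j\,\frac{a_j}{1-e^{-a_j}}\Bigr)^{-1}\ \prod_{j=1}^m\det\Bigl(\frac{a_j}{1-e^{-a_j}}\Bigr).
\]
The choice $\lambda_j=1/m$ gives the class of the retraction that is invariant under the symmetric group.
\end{example}

\begin{thebibliography}{BSW}

\bibitem[AC]{AC} D.~Arinkin and A.~C\u{a}ld\u{a}raru, \emph{When is the self-intersection of a subvariety a fibration?}, Adv. Math. \textbf{231} (2012), 815--842.

\bibitem[BSW]{BSW} J.-M.~Bismut, S.~Shen and Z.~Wei, \emph{Coherent sheaves, superconnections, and Riemann--Roch--Grothendieck}, Progr. Math. \textbf{347}, Birkh\"auser, 2023.

\bibitem[CCT]{CCT} D.~Calaque, A.~C\u{a}ld\u{a}raru and J.~Tu, \emph{PBW for an inclusion of Lie algebras}, J. Algebra \textbf{378} (2013), 64--79.

\bibitem[CG]{CG} D.~Calaque and J.~Grivaux, \emph{The Ext algebra of a quantized cycle}, J. \'Ec. polytech. Math. \textbf{6} (2019), 31--77; arXiv:1711.09402.

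\bibitem[DM]{DM} P.~Deligne and J.~Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in: Quantum fields and strings: a course for mathematicians, Vol.~1, Amer. Math. Soc., 1999, 41--97.

\bibitem[Gr1]{Gr1} J.~Grivaux, \emph{On a conjecture of Kashiwara relating Chern and Euler classes of $\mathcal O$-modules}, J. Differential Geom. \textbf{90} (2012), 267--275; arXiv:0910.5384.

\bibitem[Gr2]{Gr2} J.~Grivaux, \emph{The Hochschild--Kostant--Rosenberg isomorphism for quantized analytic cycles}, Int. Math. Res. Not. (2014), 865--913; numbering as in arXiv:1109.0739.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[He]{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Kap]{Kap} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

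\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Deformation quantization modules}, Ast\'erisque \textbf{345} (2012).

\bibitem[KP]{KP} G.~Kondyrev and A.~Prikhodko, \emph{Equivariant Grothendieck--Riemann--Roch theorem via formal deformation theory}, Camb. J. Math. \textbf{9} (2021).

\bibitem[Ma]{Ma} N.~Markarian, \emph{The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem}, J. Lond. Math. Soc. (2) \textbf{79} (2009), 129--143.

\bibitem[No]{No} K.~Nomizu, \emph{Invariant affine connections on homogeneous spaces}, Amer. J. Math. \textbf{76} (1954), 33--65.

\bibitem[Ra]{Ra} A.~C.~Ramadoss, \emph{The relative Riemann--Roch theorem from Hochschild homology}, New York J. Math. \textbf{14} (2008), 643--717.

\bibitem[Yu]{Yu} S.~Yu, \emph{Todd class via homotopy perturbation theory}, Adv. Math. \textbf{352} (2019), 297--325; arXiv:1510.07936.

\end{thebibliography}

\end{document}
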